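\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\pr}{pr}

\title{Hyperbolic limit groups in a single arithmetic group}
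\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every limit group which does not contain $\Z^3$ is isomorphic to a discrete subgroup of $\SO(3,4)$ whose entries are integers of $\Q(2^{1/5})$. In particular, $\SL(35,\Z)$ contains all hyperbolic limit groups, hence all finitely generated groups having the first order theory of a non-abelian free group. The representations are obtained by bending repeatedly with integer points of tori, without raising the dimension and without passing to finite index subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A finitely generated group $\Gamma$ is a \emph{limit group} if every finite subset of $\Gamma$ is mapped injectively by some homomorphism from $\Gamma$ to a free group. Free groups, free abelian groups and orientable surface groups are examples, and the class is stable under doubling along a maximal abelian subgroup. Limit groups are the basic objects in the work of Kharlampovich and Myasnikov \cite{KM} and of Sela \cite{Sela1,Sela6} on equations over free groups. A limit group is word hyperbolic exactly when it does not contain $\Z^2$. In this paper we look for limit groups inside arithmetic groups.

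Two kinds of faithful representations are known. On the one hand, every limit group embeds in $\SL(2,\mathbb{C})$ (see \cite{BF}). The embedding comes from a generic choice of parameters, which ensures neither algebraic entries nor discreteness. On the other hand, limit groups are virtually special by a theorem of Wise \cite{Wise}, so each of them embeds in some $\SL(N,\Z)$ \cite{HW}. Here $N$ depends on the index of a special subgroup and on the size of its cube complex. This leaves the following question: \emph{is there a single $N$ such that $\SL(N,\Z)$ contains all hyperbolic limit groups?} One can also ask, more modestly, whether they are all discrete subgroups of a single Lie group. We answer both questions positively.

Let $\G$ be the special orthogonal group of the bilinear form
\begin{equation}\label{form}
\langle z,z'\rangle=z_1z'_7+z_7z'_1+z_3z'_5+z_5z'_3-z_2z'_6-z_6z'_2-z_4z'_4,
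\end{equation}
so that $\G(\R)\simeq\SO(3,4)$. Let $\OO\subset\R$ be the ring of integers of $K=\Q(2^{1/5})$.

\begin{thmx}\label{thmA}
Let $\Gamma$ be a limit group which does not contain $\Z^3$. There exists a faithful representation $\Gamma\to\G(\OO)$ whose image is discrete in $\G(\R)$.
\end{thmx}

Restriction of scalars then gives the following.

\begin{corox}\label{corB}
The group $\SL(35,\Z)$ contains every limit group without $\Z^3$. In particular it contains every hyperbolic limit group, and every finitely generated group elementarily equivalent to a non-abelian free group.
\end{corox}

\begin{remark}
Some hypothesis on abelian subgroups is needed, since those of $\SL(N,\Z)$ have bounded rank. We do not treat limit groups whose abelian subgroups have rank bounded by some $r\geq3$, and we do not claim that the dimensions $7$ and $35$ are optimal.
\end{remark}

We first embed $\Gamma$ in a \emph{tower}, a group built from a free group by adding, layer after layer, generators $t$ which commute with prescribed elements $c$. We then extend a representation $\rho$ from one layer to the next by choosing $\rho(t)$ in the centralizer of $\rho(c)$. This is the bending construction of Johnson and Millson \cite{JM}. To remain in an arithmetic group we take for $\rho(t)$ an integer point of the torus centralizing $\rho(c)$, as Ballas and Long \cite{BL} and Audibert \cite{Aud} do with Dirichlet's unit theorem. We need to prescribe the eigenvalues of $\rho(t)$ approximately, and a theorem of Waldschmidt allows this over $K$.

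Discreteness is certified by a sign condition: four eigenvectors of $\rho(c)$ have positive inner products with their translates. For conditions of this kind on limit sets, see Danciger, Gu\'eritaud and Kassel \cite{DGK1}. The difficulty is that the number of layers is unbounded. After bending we must recover the same condition, in the same dimension, for elements which involve $t$. To this end we take $\rho(t)$ very large on the coordinates $1,2$, very small on the coordinates $6,7$, and bounded on the Lorentzian block of coordinates $3,4,5$. On this block the construction follows a fixed faithful representation of the tower in $\SO(1,2)$, which need not be discrete. The inner products which are not positive for reasons of size are then close to products of two distinct forward null vectors.

Several combination theorems in the literature treat one amalgamation at a time. Danciger, Gu\'eritaud and Kassel \cite{DGK2} show that linearity over $\Z$ is stable under free products, and they double certain Anosov subgroups along an element conjugate to $\Diag(\lambda,1,\dots,1,\lambda^{-1})$. Dey and Tsouvalas \cite{DT} double an arbitrary Anosov subgroup along an infinite abelian subgroup, after passing to a finite index subgroup and enlarging the ambient group; see also \cite{DoT} for the linearity of doubles. Iterating these results gives no bound on the dimension. Tsouvalas \cite{Ts} embeds all hyperbolic doubles of free groups along cyclic subgroups quasi-isometrically in $\SL_5\times\SL_5$ over a valued field which is not locally compact. Finally, hyperbolic limit groups admit Anosov representations by Douba, Fl\'echelles, Weisman and Zhu \cite{DFWZ}, in a dimension which again depends on a cubulation.

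\medskip\noindent
\textbf{Organization of the paper.} Section \ref{sec1} reduces the problem to towers and constructs the auxiliary representation in $\SO(1,2)$. Section \ref{sec2} contains the arithmetic input. In Section \ref{sec3} we state the property which is proved by induction on the layers, and we start the induction. Section \ref{sec4} describes the bending. In Section \ref{sec5} we check that it preserves positivity, and we prove Theorem \ref{thmA} and Corollary \ref{corB}.

\section{Background on limit groups}\label{sec1}

We refer to \cite{CG} for the following facts. Limit groups are torsion-free and their solvable subgroups are abelian. The centralizer $C$ of a non-trivial element of a limit group $L$ is abelian and malnormal. The \emph{extension of centralizer} $L*_C(C\times\Z^r)$ is again a limit group.

\subsection{Towers}

\begin{definition}
A \emph{tower of height $d\geq1$} consists of groups $\{1\}=L_0<L_1<\dots<L_d$, disjoint non-empty finite sets $I_0,\dots,I_d$, and elements $c_i\in L_j$ for $i\in I_j$, with the following properties.
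\begin{enumerate}
\item For $j<d$ we have $L_{j+1}=\langle L_j,\ t_i\ (i\in I_j)\mid [c_i,t_i]=1\rangle$. We write $B_i=\langle c_i\rangle\times\langle t_i\rangle$. We denote by $T_{j+1}$ the Bass--Serre tree of the star of groups with centre $L_j$, leaves $B_i$ and edge groups $\langle c_i\rangle$.
\item For $j\geq1$, the groups $\langle c_i\rangle$, $i\in I_j$, are pairwise non-conjugate maximal abelian subgroups of $L_j$, and each $c_i$ acts hyperbolically on $T_j$.
\end{enumerate}
\end{definition}

Thus $c_i=1$ for $i\in I_0$, the group $L_1$ is free, and all the $L_j$ are limit groups. The vertices $gL_j$ of $T_{j+1}$ are called \emph{pieces} and the vertices $gB_i$ are called \emph{flats}. The pieces adjacent to $gB_i$ are the $gt_i^kL_j$, $k\in\Z$, and we order them by $k$. By malnormality, a non-trivial element cannot fix two flats adjacent to the same piece.

An \emph{axis of level $j$} is a pair $A=(i,g\langle c_i\rangle)$ with $i\in I_j$ and $g\in L_j$. We write $A_i=(i,\langle c_i\rangle)$. For $j<d$, axes of level $j$ correspond to flats of $T_{j+1}$ adjacent to $L_j$. To each axis we attach two symbols $A^+,A^-$, its \emph{ends}.

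For $j\geq1$ we identify $A$ with the geodesic of $T_j$ translated by $gc_ig^{-1}$, and $A^\pm$ with its attracting and repelling ends. Distinct symbols give distinct ends of $T_j$. Indeed, if two such elements fix a common end, their commutator fixes a ray, so they commute, and the axes are equal by (2).

\subsection{Embedding in a tower}

We use Dehn filling in the following form. The first assertion is due to Osin \cite{Osin2}. The second is the injectivity of the induced filling for long and wide fillings, proved by Groves and Manning \cite[\S4]{GM}.

\begin{theorem}\label{filling}
Let $N$ be a torsion-free group, hyperbolic relative to finitely generated abelian subgroups $P_1,\dots,P_m$, and let $\Gamma<N$ be relatively quasiconvex. There are finite sets $\Sigma_k\subset P_k\smallsetminus\{1\}$ and finite families $\mathcal D_k$ of subgroups of $P_k$, each conjugate in $N$ to a subgroup of $\Gamma$, with the following property. Let $\pi_k$ be homomorphisms defined on the $P_k$, and let $\overline N$ be the quotient of $N$ by the normal closure of their kernels.
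\begin{enumerate}
\item If $1\notin\pi_k(\Sigma_k)$ for all $k$, then the groups $\pi_k(P_k)$ embed in $\overline N$, and $\overline N$ is hyperbolic relative to them.
\item Suppose moreover that, for all $k$ and all $D\in\mathcal D_k$, the map $\pi_k$ is injective on $D$ and $\pi_k(\Sigma_k\smallsetminus D)\cap\pi_k(D)=\emptyset$. Then $\Gamma$ embeds in $\overline N$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{embedding}
A limit group $\Gamma$ without $\Z^3$ embeds in the top group $L_d$ of a tower.
\end{proposition}

\begin{proof}
By \cite{KM}, $\Gamma$ embeds in a group obtained from a non-abelian finitely generated free group $N_0$ by finitely many extensions of centralizers. The extension of a non-cyclic centralizer can be merged with the step which created it. So we may assume that $\Gamma<N_m$, where
\[
N_k=N_{k-1}*_{\langle c_k\rangle}P_k,\qquad P_k=\langle c_k\rangle\times\Z^{r_k},\qquad r_k\geq1,
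\]
and $\langle c_k\rangle$ is maximal abelian in $N_{k-1}$. The group $N_k$ is hyperbolic relative to $P_1,\dots,P_k$, and its finitely generated subgroups are relatively quasiconvex \cite{Dah}. The group $N_{k-1}$ is also hyperbolic relative to $P_1,\dots,P_{k-1},\langle c_k\rangle$ \cite{Osin1}.

We claim that the conditions of Theorem \ref{filling} can be met by maps $\pi_k:P_k\to\Z^2$ of rank $2$ with $\pi_k(c_k)=(1,0)$, however large the finite sets $\Sigma_k$ are. Every $D\in\mathcal D_k$ has rank at most $2$. Consider the pairs $(D,s)\in\mathcal D_k\times\Sigma_k$ such that $\langle D,s\rangle$ has rank $3$. For each of them choose a different large prime $p$ and a homomorphism $f:P_k\to\Z/p$ with $f(D)=0$, $f(s)\neq0$ and $f(c_k)\in\{0,1\}$. We require that the first coordinate of $\pi_k$ reduce to $f$ if $f(c_k)=1$, and that the second one do so otherwise. This forces $\pi_k(s)\notin\pi_k(D)$. By the Chinese remainder theorem, the solutions are Zariski-dense in the affine space of linear maps sending $c_k$ to $(1,0)$. All remaining conditions follow from the injectivity of $\pi_k$ on finitely many subgroups of rank at most $2$, which is a non-empty Zariski-open condition. The claim follows.

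Hence $\Gamma$ embeds in $\overline N_m$. Apply Theorem \ref{filling}(1) to $N_{k-1}$, with the identity on the extra peripheral subgroup $\langle c_k\rangle$. If the sets $\Sigma_1,\dots,\Sigma_m$ are large enough, $\langle c_k\rangle$ is an infinite peripheral subgroup of $\overline N_{k-1}$, so it is the centralizer of $c_k$. Therefore $\overline N_k=\overline N_{k-1}*_{\langle c_k\rangle}(\langle c_k\rangle\times\Z)$.

We now sort these extensions into layers, starting from $L_1=N_0$ and ignoring for the moment hyperbolicity on $T_1$. Suppose that $\overline N_{k-1}$ has been sorted. Let $j\geq1$ be minimal such that $c_k$ is conjugate into $L_j$, and add this conjugate to layer $j$. If $j\geq2$ it is hyperbolic on $T_j$, because $j$ is minimal and the centralizer of $c_k$ is cyclic. For the latter reason it is not conjugate into any $\langle c_i\rangle$ already chosen. The elements of higher layers are not conjugate into $\langle c_k\rangle$, so they keep their centralizers. The retraction which kills the new generator shows that they also remain hyperbolic, and that the groups they generate remain pairwise non-conjugate.

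Finally, take the free product of all the $L_j$, $j\geq1$, with an infinite cyclic group $\langle x\rangle$. Use in $L_1$ the basis formed by $x$ and the $ax$, where $a$ runs through a basis of $N_0$. By counting the exponent of $x$, we see that all non-trivial elements of $N_0$ are hyperbolic on $T_1$. For the last set $I_d$ take one index, corresponding to a generator of the centralizer of an element hyperbolic on $T_d$. This centralizer is cyclic, since it acts faithfully by translations on a line.
\end{proof}

From now on the tower is fixed.

\subsection{An auxiliary representation}

Let $E=\R\oplus\R^2$ be Minkowski space, with form of signature $(+,-,-)$. Let $S$ be the circle of forward null vectors of Euclidean norm $1$, on which $\SO_0(1,2)$ acts projectively. Two distinct points of $S$ have positive product.

\begin{lemma}\label{sigma}
There is a faithful representation $\sigma:L_d\to\SO_0(1,2)$ sending all the $t_i$ and all the non-trivial $c_i$ to hyperbolic elements.
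\end{lemma}

\begin{proof}
We show by induction on $j\geq1$ that, for every finite $\Sigma\subset L_j\smallsetminus\{1\}$, some faithful $\sigma:L_j\to\SO_0(1,2)$ sends $\Sigma$ to hyperbolic elements. For $j=1$ take a Schottky group. Let $r_m:L_{j+1}\to L_j$ be the retraction $t_i\mapsto c_i^m$. By Baumslag's lemma \cite{Bau} (see \cite{CG}), each $g\neq1$ satisfies $r_m(g)\neq1$ for all large $m$. Given $\Sigma\subset L_{j+1}\smallsetminus\{1\}$, choose $m$ with $1\notin r_m(\Sigma)$, and then choose $\sigma$ for the set $r_m(\Sigma)\cup\{c_i\mid i\in I_j\}$. Extend it by $\sigma_s(t_i)=\sigma(c_i)^s$, $s\in\R$. For $g\neq1$, the analytic map $s\mapsto\sigma_s(g)$ is not identically $1$. So $\sigma_s$ is faithful for all but countably many $s$, and we take $s$ close to $m$.
\end{proof}

We fix $\sigma$. For an axis $A=(i,g\langle c_i\rangle)$, let $\xi(A^+),\xi(A^-)\in S$ be the attracting and repelling fixed points of $\sigma(gc_ig^{-1})$, or of $\sigma(t_i)$ if $A$ has level $0$. Let $\Omega_j\subset S$ be the union of the $\sigma(L_d)$-orbits of the points $\xi(x)$, where $x$ is an end of level greater than $j$.

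\begin{lemma}\label{xi}
The map $\xi$ is injective on the ends of level $j$, and it sends them outside $\Omega_j$.
\end{lemma}

\begin{proof}
Two elements of $L_d$ with a common fixed point in $S$ generate a solvable group, so they commute. This gives the first statement. Now let $b\neq1$ be the element used to define $\xi(A^\pm)$, where $A$ has level $j$. Suppose that $b$ commutes with a conjugate of $c_i$, where $i\in I_k$ and $k>j$. Retracting onto $L_k$, we see that $b$ lies in an $L_k$-conjugate of $\langle c_i\rangle$. This is impossible because $b$ fixes a vertex of $T_k$.
\end{proof}

\section{Integer points of tori}\label{sec2}

\begin{theorem}[Waldschmidt \cite{Wal}, see also \cite{Das}]\label{wald}
Let $M$ be an $m\times l$ matrix whose entries are logarithms of algebraic numbers. Suppose that $p^\top Mq\neq0$ for all non-zero $p\in\Z^m$ and $q\in\Z^l$. Then the rank of $M$ is at least $ml/(m+l)$.
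\end{theorem}

\begin{proposition}\label{dense}
Let $\mathrm T<\G$ be a torus defined over $K$ and split over $\R$. Then $\mathrm T(\OO)\cap \mathrm T(\R)^0$ is dense in $\mathrm T(\R)^0$.
\end{proposition}

\begin{proof}
Since $\mathrm T$ is an almost direct product of $K$-simple tori, we may assume that it is $K$-simple, of dimension $m\leq3$. The logarithms of a basis of characters identify $\mathrm T(\R)^0$ with $\R^m$. Let $Y\subset\R^m$ correspond to the integer points. The field $K$ has one real place and two complex places. By Dirichlet's theorem for tori \cite[Chapter 5]{PR}, $Y$ has rank $3m-\mathrm{rank}_K\mathrm T$. This is $3m$ if $m\geq2$, and at least $2$ if $m=1$.

If $Y$ is not dense, some non-zero linear form takes integer values on it. Its kernel contains a subgroup $Y_0<Y$ of rank $l$, where $(m,l)$ is $(1,1)$, $(2,5)$ or $(3,8)$. A non-trivial element of $Y_0$ has infinite order, so it generates a Zariski-dense subgroup of $\mathrm T$, and no non-trivial character is trivial on it. Theorem \ref{wald} therefore applies to the matrix of a basis of $Y_0$. In all three cases $ml/(m+l)>m-1$, so $Y_0$ spans $\R^m$. This is a contradiction.
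\end{proof}

\section{Positive realizations}\label{sec3}

\subsection{Frames and flags}

We write $|\cdot|$ for Euclidean norms and $\|\cdot\|$ for operator norms. Note that $\|g\|$ is the maximum of $\langle z,gz'\rangle$ over unit vectors $z,z'\in\R^7$. We put $P=\{1,3,5,7\}$.

A \emph{frame} is a basis $(e_1,\dots,e_7)$ of $\R^7$ in which the form is given by \eqref{form}. A \emph{flag} is an isotropic line inside a totally isotropic plane. Two flags are \emph{opposite} if the form pairs their lines, and also their planes, non-degenerately. The orthogonal of the sum of the two planes then has signature $(1,2)$, and we call it their \emph{middle space}.

For every $i$ we fix a basis $(f^i_3,f^i_4,f^i_5)$ of $E$ with the same Gram matrix as $(e_3,e_4,e_5)$, such that $f^i_3\in\R_{>0}\,\xi(A_i^+)$ and $f^i_5\in\R_{>0}\,\xi(A_i^-)$. Both $\sigma(c_i)$ and $\sigma(t_i)$, when defined, are diagonal in this basis.

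\subsection{Systems of strands}

Strands will record the way in which the elements of later layers run through $L_j$.

\begin{definition}
A \emph{system of level $j$} is a set $\LL$, whose elements are called \emph{strands}, on which $L_j$ acts freely with finitely many orbits. To each strand $\ell$ are attached, equivariantly,
\begin{itemize}
\item an unordered pair of distinct ends of level $j$, the \emph{ends of $\ell$};
\item a non-empty compact set $\Xi_\ell\subset\Omega_j$.
\end{itemize}
The sets $\Xi_\ell$ are required to be pairwise disjoint.
\end{definition}

Distinct strands may have the same ends. A \emph{marked axis} is a pair $(i,g)$ with $i\in I_j$ and $g\in L_j$; its underlying axis is $gA_i$. A \emph{marked line} is a strand or a marked axis. The group $L_j$ acts freely on marked lines. We fix a \emph{reference} line in each orbit, taking $(i,1)$ for marked axes. We write each end of a reference strand, once and for all, in the form $\alpha A_i^\pm$ with $\alpha\in L_j$.

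For $j\geq1$, a marked line determines the geodesic of $T_j$ joining its ends. We choose a base vertex on this geodesic, equivariantly. A pair of marked lines is \emph{$R$-central} if the segment joining their base vertices meets each of the two geodesics in a segment of length at most $R$. For $j=0$, every pair is declared $R$-central.

Let $R_j$ be twice the largest translation length on $T_j$ of the $c_i$, $i\in I_j$, with $R_0=0$. Any two axes admit $R_j$-central markings. It suffices to take base vertices within $R_j/2$ of a common point, or within $R_j/2$ of the two extremities of the bridge between the axes.

\subsection{Realizations and positivity}

\begin{definition}\label{realization}
Let $\beta>0$. A \emph{$\beta$-realization} of a system of level $j$ is a homomorphism $\rho:L_j\to\G(\OO)$ together with the following data.
\begin{enumerate}
\item[(R1)] For each $i\in I_j$, a frame $(e^i_k)$. If $j=0$, it is rational. If $j\geq1$, then in this frame
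\[
\rho(c_i)=\Diag(\lambda_1,\lambda_2,\lambda_3,1,\lambda_3^{-1},\lambda_2^{-1},\lambda_1^{-1}),\qquad\lambda_1>|\lambda_2|>\lambda_3>1,
\]
and $\lambda_3$ is within $\beta$ of the largest eigenvalue of $\sigma(c_i)$.
\end{enumerate}
We attach to $A_i^+$ the flag $\R e_1^i\subset\R e_1^i+\R e_2^i$ and the ray $\R_{>0}e_1^i$. We attach to $A_i^-$ the flag $\R e_7^i\subset\R e_7^i+\R e_6^i$ and the ray $\R_{>0}e_7^i$. By equivariance, every end has a flag and a ray. Let $\iota_i:E\to\R^7$ be given by $f^i_k\mapsto e^i_k$, and let $\pr_i$ be the orthogonal projection onto its image.
\begin{enumerate}
\item[(R2)] The flags of the two ends of a strand $\ell$ are opposite, with middle space $M(\ell)$. For each reference strand we are given an isomorphism $\iota_\ell:E\to M(\ell)$ with $|\langle\iota_\ell v,\iota_\ell v'\rangle-\langle v,v'\rangle|\leq\beta|v||v'|$.
\item[(R3)] For each end $\alpha A_i^\pm$ of a reference strand $\ell$,
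\[
\|\iota_i^{-1}\pr_i\rho(\alpha)^{-1}\iota_\ell-\sigma(\alpha)^{-1}\|\leq\beta.
\]
\end{enumerate}
\end{definition}

Let $0<\delta<1/2$. The \emph{$\delta$-test vectors} of a reference strand $\ell$ are the positive multiples of the $\iota_\ell(v)$, where $v\in E$ is at distance at most $\delta$ from $\Xi_\ell$. Those of $(i,1)$ are the positive multiples of the $e^i_p$, $p\in P$. For the other marked lines they are defined by equivariance. The test vectors coming from $e_1^i$ and $e_7^i$ are called \emph{end vectors}; each of them lies in the ray of an end. All the others are called \emph{middle vectors}.

Test vectors of two marked lines form an \emph{exceptional pair} in three cases:
\begin{itemize}
\item the two lines are the same strand;
\item they are marked axes with the same underlying axis;
\item one of the vectors is an end vector, and its end is an end of the other line.
\end{itemize}

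\begin{definition}
A realization is \emph{$\delta$-positive} if for every $R$ there is $\kappa(R)>0$ with the following property. Let $\ell,\ell'$ be reference lines with $\delta$-test vectors $w,w'$, and let $g\in L_j$. If $(\ell,g\ell')$ is $R$-central and $(w,\rho(g)w')$ is not exceptional, then
\begin{equation}\label{pos}
\langle w,\rho(g)w'\rangle\geq\kappa(R)\,\|\rho(g)\|\,|w|\,|w'|.
\end{equation}
\end{definition}

Every pair of marked lines is $R$-central for some $R$, so all non-exceptional pairs then have positive product. The next statement is the main step of the paper.

\begin{proposition}\label{main}
For every $j\leq d$ and every system of level $j$, there is $\delta>0$ such that the system has a $\delta$-positive $\beta$-realization for every $\beta>0$.
\end{proposition}

We prove it by induction on $j$.

\subsection{Level zero}

\begin{proof}[Proof of Proposition \ref{main} for $j=0$]
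There are finitely many marked lines. Endow $W=\mathrm{Sym}^4\R^2$ with the form
\[
\langle u_1u_2u_3u_4,v_1v_2v_3v_4\rangle=\frac1{24}\sum_{\pi\in\mathfrak S_4}\prod_{k}\det(u_k,v_{\pi(k)}),
\]
which has signature $(3,2)$. Identify $\R^7$ with $W\oplus\R^2$, the second summand being negative definite.

Assign to the ends the points $N,N^2,N^3,\dots$ of $\mathbb P^1(\R)$, where $N$ is large. Suppose that the ends of a marked line are represented by $u,v\in\R^2$ with $\det(u,v)=\pm1$. Put $n=\sqrt6\,u^2v^2$, so that $\langle n,n\rangle=1$, and define $\iota(s,y)=sn+y$ for $(s,y)\in E$. For an axis we take the frame
\[
(u^4,\ 2u^3v,\ \iota f_3^i,\ \iota f_4^i,\ \iota f_5^i,\ 2uv^3,\ v^4),
\]
where $u$ represents $A_i^+$. Replacing $v$ by $v+ru$ changes $n$ by an element of $\R u^4+\R u^3v$. Hence (R2) and (R3) hold with $\beta=0$.

We have $\langle x^4,u^4\rangle=\det(x,u)^4$ and $\langle x^4,n\rangle=\sqrt6\det(x,u)^2\det(x,v)^2$. So the non-exceptional products involving an end vector are positive. For two marked lines we compute
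\[
\langle n,n'\rangle=1+6XY,\qquad X=\det(u,u')\det(v,v'),\quad Y=\det(u,v')\det(v,u'),
\]
with $X-Y=\pm1$. The product $XY$ is negative only if the two pairs of points are interlaced. In that case $|X|+|Y|=1$, and one of $|X/Y|$, $|Y/X|$ is $O(1/N)$. Thus $\langle n,n'\rangle\geq1-O(1/N)$ in all cases.

By Lemma \ref{xi}, the finitely many compact sets $\Xi_\ell$ and $\{\xi(A_i^\pm)\}$ are pairwise disjoint. So for $\delta$ small, vectors of $E$ within $\delta$ of two different such sets have product bounded below by a positive constant. For $N$ large, all non-exceptional products of middle vectors are therefore positive, and \eqref{pos} follows by compactness.

Rational frames are dense among frames. Move each frame to a nearby rational one, and compose each $\iota_\ell$ with the orthogonal projection onto the new middle space. A small enough perturbation gives a $\delta$-positive $\beta$-realization.
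\end{proof}

\section{The bending step}\label{sec4}

Assume Proposition \ref{main} at level $j<d$, and let $\LL'$ be a system of level $j+1$. We write $L,L',T,T'$ for $L_j,L_{j+1},T_j,T_{j+1}$. Objects of level $j+1$ are called \emph{new}. Translating by $L'$, we can speak of axes, ends and marked lines of level $j$, and of centrality, in any piece $gL$ of $T'$.

\subsection{Passages}

A \emph{decorated line} $\gamma$ is one of the following:
\begin{itemize}
\item a strand of $\LL'$, with its set $\Xi_\gamma$; its \emph{anchor} is its base vertex;
\item a new axis together with one of its ends $x$; then $\Xi_\gamma=\{\xi(x)\}$ and the anchor is $x$.
\end{itemize}
There are finitely many $L'$-orbits of decorated lines, and the sets $\Xi_\gamma$ are pairwise disjoint by Lemma \ref{xi}. We also write $\gamma$ for the underlying geodesic of $T'$. It is eventually periodic in both directions.

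We say that $\gamma$ \emph{visits} a piece $X$ in two cases. Either $X$ lies on $\gamma$, and the visit is \emph{proper}. Or $X$ is adjacent to a flat $Z$ of $\gamma$ and lies strictly between the two neighbours of $Z$ on $\gamma$, and the visit is \emph{intermediate}. The visited pieces form a bi-infinite sequence without repetition, in which successive terms are successive neighbours of a flat.

Each of the two terms $X'$ next to $X$ in this sequence determines an end in $X$. Its axis is the one given by the flat adjacent to $X$ and $X'$. Its sign is $+$ if $X<X'$, and $-$ otherwise. These two ends lie on different axes for a proper visit. They are the two ends of one axis for an intermediate visit.

The \emph{passage} of $\gamma$ through $X$ is defined as follows. For a proper visit, it is $X$ with this unordered pair of ends. For an intermediate visit, it is $X$ with the unordered pair of proper passages through the two neighbours of $Z$ on $\gamma$. In both cases the passage determines its two ends.

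The group $L'$ acts on passages with finitely many orbits. The action is free, since an element fixing a passage has a power fixing two flats adjacent to one piece. Let $\LL$ be the set of passages through the piece $L$. For $\ell\in\LL$, let $\Xi_\ell$ be the union of the $\Xi_\gamma$ over all decorated lines $\gamma$ having $\ell$ as a passage.

\begin{lemma}\label{system}
\begin{enumerate}
\item Every sequence of decorated lines $\gamma_k$ with passage $\ell$ has a subsequence which is either constant, or such that the anchors tend to an end $x$ of a new axis with passage $\ell$, and $\Xi_{\gamma_k}\to\{\xi(x)\}$.
\item The set $\LL$ is a system of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many new axes have the passage $\ell$. So if there is no constant subsequence, we may assume that $\gamma_k=g_k^{-1}\gamma$ for one strand $\gamma$, and that the passages $g_k\ell$ of $\gamma$ tend to one of its ends $y$. Let $s$ generate the stabilizer of the axis of $y$ and translate towards $y$, and let $\bar y$ be the other end of this axis. After extraction $g_k=s^{m_k}g$, where $m_k\to+\infty$ and $g\ell$ is a passage of the axis. Since $\xi(y)\notin\Xi_\gamma$, statement (1) holds with $x=g^{-1}\bar y$.

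It follows that $\Xi_\ell$ is compact, and clearly $\Xi_\ell\subset\Omega_j$. A decorated line visits $L$ at most once, so the sets $\Xi_\ell$ are pairwise disjoint.
\end{proof}

We fix reference strands for $\LL$. Every passage is now written uniquely as $g\ell$, with $g\in L'$ and $\ell$ a reference strand.

We shall use the following observation twice. If two geodesics share a proper passage, then they share one within distance $10$ of any given vertex of their intersection. Indeed, every piece of the intersection at distance at least $2$ from its extremities carries a common proper passage.

\begin{lemma}\label{separation}
There is $\omega>0$ such that any two distinct decorated lines $\gamma,\gamma'$ sharing a proper passage share a passage $g\ell$ for which $\sigma(g)^{-1}\Xi_\gamma$ and $\sigma(g)^{-1}\Xi_{\gamma'}$ are at distance at least $\omega$.
\end{lemma}

\begin{proof}
The two anchors are not the same end. The geodesic joining them lies in $\gamma\cup\gamma'$ and contains a vertex of $\gamma\cap\gamma'$. We take a common proper passage within distance $10$ of this vertex.

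Suppose that the distance in the statement tends to $0$ along a sequence of pairs. After translating and extracting, the chosen passage is a fixed reference strand, and both sequences are as in Lemma \ref{system}(1). As the sets $\Xi_\gamma$ are disjoint, the two limiting decorated lines coincide. If this line is a strand, both sequences are constant and equal, which is excluded. Otherwise both anchors tend to the same end. The geodesic joining them then leaves every bounded set, a contradiction.
\end{proof}

\subsection{The elements used to bend}

Let $\delta$ be given by the induction hypothesis for $\LL$. Fix $0<\delta_1\leq\delta$ and $\mu>0$ such that unit vectors of $E$ lying within $\delta_1$ of two points of $S$ at distance at least $\omega$ have product at least $\mu$.

Let $\beta>0$ be small and take a $\delta$-positive $\beta$-realization $\rho$ of $\LL$. For $i\in I_j$, the diagonal torus of $\G$ in the frame $(e_k^i)$ is defined over $K$. For $j=0$ this holds because the frame is rational. For $j\geq1$ it holds because the torus is the connected centralizer of $\rho(c_i)$. Put $\theta_i=\log|\lambda_2|/\log\lambda_1\in(0,1)$, or $\theta_i=1/2$ if $j=0$.

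Let $H$ be a large real number. By Proposition \ref{dense} we can extend $\rho$ to $L'$ by choosing
\[
\rho(t_i)=\Diag(\tau_1,\tau_2,\tau_3,1,\tau_3^{-1},\tau_2^{-1},\tau_1^{-1})\in\G(\OO)
\]
with positive entries, where
\[
|\log\tau_1-H|\leq1,\qquad|\log\tau_2-\theta_iH|\leq1,
\]
and $\tau_3$ is within $\beta$ of the eigenvalue of $\sigma(t_i)$ on $f_3^i$. From now on we write $gz$ for $\rho(g)z$.

The order of the choices matters. Constants in $O(\beta)$ depend only on the tower, $\sigma$ and the two systems. The symbol $o(1)$ refers to $H\to\infty$, the realization of $\LL$ being fixed, and it is uniform over all decorated lines and passages. A \emph{constant} may depend on the realization of $\LL$, but not on $H$.

For $u\in B_i$, let $u_1,\dots,u_7$ be the diagonal entries of $\rho(u)$. Put $\hh(u)=\log u_1$ and $\vv(u)=\log u_3$.

\begin{lemma}\label{growth}
There are constants $\theta<1$ and $C'$ such that, for $H$ large and $u=c_i^mt_i^k$,
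\begin{enumerate}
\item $\log|u_2|\leq\theta\max(\hh(u),|\vv(u)|)$;
\item $\max(\hh(u),|\vv(u)|)\geq H/C'$ if $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\hh(c_i)/\vv(c_i)$, or $q=0$ if $j=0$. Then $\hh(u)-q\vv(u)=k(H+O(1))$. This gives (2), and it shows that $|k|=o(1)\max(|\hh(u)|,|\vv(u)|)$. Also $\log|u_2|\leq\theta_i\hh(u)+2|k|$. Distinguishing the two signs of $\hh(u)$, we get (1) for any $\theta$ with $\max_i\theta_i<\theta<1$.
\end{proof}

\subsection{The new realization}

Orient a decorated line $\gamma$, and let $(g_n\ell_n)_{n\in\Z}$ be its passages. Each $\ell_n$ has a forward end and a backward end. We have
\begin{equation}\label{step}
g_n^{-1}g_{n+1}=\alpha\,t_i^{\pm1}\alpha'^{-1},
\end{equation}
where $\alpha A_i^\pm$ is the forward end of $\ell_n$ and $\alpha'A_i^\mp$ is the backward end of $\ell_{n+1}$. Pairs of successive passages form finitely many orbits, so $\alpha$ and $\alpha'$ range over a finite subset of $L$. They differ from the elements in (R3) by bounded powers of $c_i$. By (R1), the inequality (R3) holds for them with $O(\beta)$ in place of $\beta$.

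\begin{lemma}\label{shadow}
For $H$ large, one can attach equivariantly to each new end a flag, and a ray in the line of this flag, so that the following holds for all $\gamma$ and $n$.
\begin{enumerate}
\item The element $g_n^{-1}$ sends the flag and the ray of the forward end of $\gamma$ within $o(1)$ of those of the forward end of $\ell_n$, and likewise for backward ends.
\item The flags of the two ends of $\gamma$ are opposite, with middle space $M(\gamma)$. There are isomorphisms $\chi_n:M(\gamma)\to E$, defined equivariantly, such that
\begin{align}
|g_n^{-1}w-\iota_{\ell_n}\chi_n(w)|&=o(1)|\chi_n(w)|\quad\text{for }w\in M(\gamma),\label{chart}\\
\chi_n\chi_{n+1}^{-1}&=\sigma(g_n^{-1}g_{n+1})+O(\beta)+o(1).\label{transition}
\end{align}
\end{enumerate}
Moreover, the flags of the ends of a new axis $A_i$ are attracting fixed points of $\rho(c_i)$ and $\rho(c_i)^{-1}$ respectively.
\end{lemma}

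\begin{proof}
Around the flag of each end of a reference strand, choose a small closed ball of flags opposite to the flag of the other end. Let $U_n$ be the ball at the forward end of $\ell_n$. The ratios $\tau_1/\tau_2$ and $\tau_2/\tau_3^{\pm1}$ tend to infinity. So $t_i^{\pm1}$ contracts every compact set of flags opposite to the flag of $A_i^\mp$ towards the flag of $A_i^\pm$, with Lipschitz constant $o(1)$. By \eqref{step}, $g_n^{-1}g_{n+1}$ maps $U_{n+1}$ into an $o(1)$-neighbourhood of the centre of $U_n$, with Lipschitz constant $o(1)$. Hence $\bigcap_ng_nU_n$ is a single flag, which depends only on the forward end of $\gamma$. It satisfies (1) and the last assertion.

The rays of the two ends of $\ell_{n+1}$ have positive product. This follows from positivity if they belong to different axes, and from \eqref{form} otherwise. So if $z$ is close to the forward ray of $\ell_{n+1}$, the coordinate of $\alpha'^{-1}z$ which is most expanded by $t_i^{\pm1}$ is positive. Thus $g_n^{-1}g_{n+1}z$ is close to the forward ray of $\ell_n$, and one choice of ray satisfies (1) for all $n$.

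By (1), the two flags of $\gamma$ are opposite and $g_n^{-1}M(\gamma)$ is within $o(1)$ of $M(\ell_n)$. Define $\iota_{\ell_n}\chi_n(w)$ as the orthogonal projection of $g_n^{-1}w$ to $M(\ell_n)$. This gives \eqref{chart}. Put $z=\alpha^{-1}g_n^{-1}w$ and $z'=\alpha'^{-1}g_{n+1}^{-1}w$. By \eqref{chart} and (R3),
\begin{align*}
\iota_i^{-1}\pr_iz&=\big(\sigma(\alpha)^{-1}+O(\beta)+o(1)\big)\chi_n(w),\\
\iota_i^{-1}\pr_iz'&=\big(\sigma(\alpha')^{-1}+O(\beta)+o(1)\big)\chi_{n+1}(w).
\end{align*}
Since $z=t_i^{\pm1}z'$ and $\iota_i^{-1}\pr_it_i=(\sigma(t_i)+O(\beta))\,\iota_i^{-1}\pr_i$, we obtain \eqref{transition}.
\end{proof}

We regard the test vectors $e_3$ and $e_5$ of a new axis $A$ as belonging to the decorated lines $(A,A^+)$ and $(A,A^-)$ respectively.

\begin{lemma}\label{newreal}
There is $\delta'>0$ with the following property. Given $\beta'>0$, if $\beta$ is small enough and $H$ is then large enough, $\rho$ and the flags and rays of Lemma \ref{shadow} underlie a $\beta'$-realization of $\LL'$. Furthermore, for every middle $\delta'$-test vector $w$ of a decorated line $\gamma$ and every $n$, the vector $\chi_n(w)/|\chi_n(w)|$ lies within $\delta_1$ of $\sigma(g_n)^{-1}\Xi_\gamma\subset\Xi_{\ell_n}$.
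\end{lemma}

\begin{proof}
In this proof ``nearly'' means up to $O(\beta)+o(1)$. For each of the finitely many new reference lines put $\psi_n=\sigma(g_n)\chi_n$. For $n$ in a fixed finite range, the maps $\psi_n$ are nearly isometric by (R2) and \eqref{chart}, and $\psi_n\psi_0^{-1}$ is nearly the identity by \eqref{transition}.

Consider a new reference axis $A_i$, and let $N$ be the number of passages in a period. Then $g_N=c_ig_0$ and $\chi_N=\chi_0\,c_i^{-1}$, so $\psi_0c_i\psi_0^{-1}$ is nearly $\sigma(c_i)$. Hence the isometry $c_i$ of the middle space has eigenvalues $\lambda_3>1>\lambda_3^{-1}$, which are nearly those of $\sigma(c_i)$. We can choose eigenvectors $e^i_3,e^i_4,e^i_5$ with the required Gram matrix, such that $\psi_0(e^i_k)$ is nearly $f^i_k$. The rays of $A_i^+$ and $A_i^-$ are preserved by $c_i$, and they have positive product by Lemma \ref{shadow}(1). We take $e^i_1$ and $e^i_7$ in these rays, and we complete the frame with vectors $e^i_2$ and $e^i_6$ in the planes of the two flags. The flag of $A_i^+$ is attracting, so $\lambda_1>|\lambda_2|>\lambda_3$. This gives (R1).

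For a new reference strand $\gamma$ put $\iota_\gamma=\psi_0^{-1}$, which gives (R2). Let $\alpha A_i^\pm$ be one of its ends, and fix a passage $g\ell$ common to $\gamma$ and $\alpha A_i$. Both $g^{-1}M(\gamma)$ and $g^{-1}M(\alpha A_i)$ are within $o(1)$ of $M(\ell)$. So, read in the two maps $\chi$ at this passage, the projection from $M(\gamma)$ to $M(\alpha A_i)$ is $\mathrm{Id}+o(1)$. The map in (R3) is therefore nearly $\sigma(\alpha^{-1}g)\sigma(g)^{-1}=\sigma(\alpha)^{-1}$.

For an axis, the last assertion involves finitely many passages up to periodicity, so it follows from the above. For a reference strand and a fixed finite range of $n$, it holds if $\delta'$, $\beta$ and $1/H$ are small. It remains to treat the periodic part near an end $y$ of $\gamma$. With the notation of the proof of Lemma \ref{system}, the passages there are the $s^mg\ell$, for $m\geq0$ and finitely many $g\ell$. By \eqref{transition}, the change of chart from $m$ to $m+1$ is nearly $\sigma(g^{-1}s^{-1}g)$. This matrix is proximal, with attracting ray through $\sigma(g)^{-1}\xi(\bar y)$. Choose a neighbourhood $U$ of this point in the unit sphere, of diameter less than $\delta_1$, which is mapped into itself by all nearby matrices. There is $m_0$ such that $\sigma(s^mg)^{-1}\Xi_\gamma$ lies in the interior of $U$ for all $m\geq m_0$. Include the passages up to $s^{m_0}g\ell$ in the finite range. For small $\delta'$, $\beta$ and $1/H$, the direction of $\chi(w)$ lies in $U$ for $m=m_0$, hence for all $m\geq m_0$. The resulting $\delta'$ depends only on $\delta_1$, $\sigma$ and the systems.
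\end{proof}

\section{Construction of discrete limit groups}\label{sec5}

We keep the notation of Section \ref{sec4}, and we assume that $\beta<\mu/2$. We show that the new realization is $\delta'$-positive when $H$ is large.

\subsection{Products in a flat}

A \emph{position} in the flat $Z=gB_i$ is an element $a\in gB_i$. It determines a piece $aL$ adjacent to $Z$, its \emph{side}, and a marked axis $a\cdot(i,1)$ in this piece. For $z\in\R^7$, we denote by $z_1^a,\dots,z_7^a$ the coordinates of $a^{-1}z$ in the frame $(e^i_k)$.

\begin{definition}
Let $a,b$ be positions in $Z$ with $aL\leq bL$. A vector $z$ has \emph{$C$-shape $(a,b)$} if $|\vv(a^{-1}b)|\leq C$ and, for some $r>0$,
\[
z^a_1,\ z^a_3,\ z^a_5,\ z^b_7\in[r/C,\,Cr]\qquad\text{and}\qquad|z_2^a|,\ |z_4^a|,\ |z_6^b|\leq Cr.
\]
The \emph{sides} of the shape are the pieces $X$ adjacent to $Z$ with $aL\leq X\leq bL$.
\end{definition}

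Given $\eps_0>0$, we say that $z$ is \emph{dominated} at a position $u$ if $z_p^u>0$ for $p\in P$, and $|z_k^u|\leq\eps_0\max_{p\in P}z_p^u$ for $k\notin P$. The next lemma fixes $\eps_0$.

\begin{lemma}\label{transfer}
There are constants $\eps_0$ and $C_*$ with the following property. Let $a,u$ be positions in two distinct flats, with the same side, whose marked axes are $R_j$-central. If $z$ is dominated at $u$, then $z$ has $C_*$-shape $(a,a)$.
\end{lemma}

\begin{proof}
Let $g=a^{-1}u\in L$. The matrix expressing the $z_k^a$ in terms of the $z_l^u$ has entries $\pm\langle e^i_{8-k},ge_l^{i'}\rangle$, with sign $+$ when $k\in P$. All entries are at most a constant times $\|g\|$ in absolute value. By \eqref{pos}, those with $k,l\in P$ are at least a positive constant times $\|g\|$. For $\eps_0$ small, the lemma follows with $r=\|g\|\max_{p\in P} z_p^u$.
\end{proof}

The \emph{gap} between two pairs of positions $(a,b)$ and $(a',b')$ in the same flat is
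\[
\Delta=\max\big(\hh(b'^{-1}a),\ \hh(b^{-1}a'),\ |\vv(a'^{-1}a)|\big).
\]

\begin{lemma}\label{flat}
For every $C$ there is a constant $\Delta(C)$ such that the following holds for $H$ large. Let $z$ have $C$-shape $(a,b)$.
\begin{enumerate}
\item If $z'$ has $C$-shape $(a',b')$ and the gap is at least $\Delta(C)$, then $\langle z,z'\rangle>0$.
\item If the gap between $(a,b)$ and $(u,u)$ is at least $\Delta(C)$, then $z$ is dominated at $u$.
\item In both statements, the condition on the gap holds whenever the two pairs have no side in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $r=r'=1$. The product $\langle z,z'\rangle$ is the sum of the four positive terms
\[
z_1^az_7'^{b'}e^{\hh(b'^{-1}a)},\quad z_7^bz_1'^{a'}e^{\hh(b^{-1}a')},\quad z_3^az_5'^{a'}e^{\vv(a'^{-1}a)},\quad z_5^az_3'^{a'}e^{-\vv(a'^{-1}a)}
\]
and of the three terms
\[
-z_2^az_6'^{b'}(b'^{-1}a)_2,\qquad-z_6^bz_2'^{a'}(b^{-1}a')_2,\qquad-z_4^az_4'^{a'}.
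\]
The first four add up to at least $C^{-2}e^\Delta$. By Lemma \ref{growth}(1), each of the last three is at most $C^2e^{\theta(\Delta+C)}$ in absolute value. This proves (1).

In the same way $\max_{p\in P}z_p^u\geq C^{-1}e^\Delta$, while $|z_k^u|\leq Ce^{\theta(\Delta+C)}$ for $k\notin P$. This proves (2).

For (3), suppose that $bL<a'L$. Lemma \ref{growth}(2), applied to $b^{-1}a'$, gives $\Delta\geq H/C'-C$.
\end{proof}

Lemmas \ref{transfer} and \ref{flat} give the following \emph{propagation rule}, valid for any constant $C$ once $H$ is large. If $z$ has a $C$-shape in a flat $Z$, and $X$ is a piece adjacent to $Z$ which is not one of its sides, then $z$ has a $C_*$-shape with the single side $X$ in every other flat adjacent to $X$.

\subsection{The shapes of a test vector}

Let $\eps>0$. A vector $w$ is \emph{$\eps$-close} to the passage $g\ell$ if $|g^{-1}w-y|\leq\eps|y|$ for some $\delta$-test vector $y$ of $\ell$. It is $\eps$-close to an end of this passage if the same holds for some $y$ in the ray of the corresponding end of $\ell$.

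Let $w_0$ be a new $\delta'$-test vector, with geodesic $\gamma$, and let $q$ be a vertex of $\gamma$. We say that $w$ \emph{imitates $w_0$ at $q$} if, for every passage of $\gamma$ through a piece within distance $2$ of $q$,
\begin{itemize}
\item $w$ is $\eps$-close to the passage, when $w_0$ is a middle vector;
\item $w$ is $\eps$-close to the end of the passage which points towards $x$, when $w_0$ is an end vector with end $x$.
\end{itemize}
By Lemmas \ref{shadow} and \ref{newreal}, for $H$ large $w_0$ imitates itself at every vertex, even with $\eps/2$ in place of $\eps$.

Let $g\ell$ be a passage through $X$, and let $Z$ be a flat adjacent to $X$. We denote by $\pi_Z(g\ell)$ a position in $Z$ with side $X$ whose base vertex is closest to the projection, on the axis of $Z$, of the base vertex of $g\ell$. If $j=0$, it is the only position with side $X$.

\begin{lemma}\label{shapes}
There is a constant $C_1$ such that the following holds if $\eps$ is small enough and $H$ is large. Let $Z$ be a flat, and let $w$ imitate $w_0$ at the projection of $Z$ on $\gamma$.
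\begin{enumerate}
\item If $w_0$ is an end vector with end $x$, then $w$ has a $C_1$-shape in $Z$, whose only side is the neighbour of $Z$ in the direction of $x$.
\item If $w_0$ is a middle vector, then $w$ has a $C_1$-shape $(a,b)$ in $Z$. If $Z\in\gamma$, its sides are the neighbours of $Z$ visited by $\gamma$. Otherwise its only side is the neighbour of $Z$ in the direction of $\gamma$.
\item In (2), if $g\ell$ is a passage of $\gamma$ through a neighbour of $Z$, then $|\vv(a^{-1}\pi_Z(g\ell))|\leq C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $Z\in\gamma$. Let $g\ell$ and $g'\ell'$ be the proper passages through its two neighbours on $\gamma$, with $gL<g'L$. Write their ends on $Z$ as $g\alpha A_i^+$ and $g'\alpha'A_i^-$, and put $a=g\alpha$ and $b=g'\alpha'$. The element $a^{-1}b$ ranges over a finite set, so $\vv(a^{-1}b)$ is bounded independently of $H$.

Let $y$ be a test vector of $\ell$. The coordinates of $\alpha^{-1}y$ of index $1,3,5$ are its products with $e_7^i,e_5^i,e_3^i$. These pairs are not exceptional, because $\alpha A_i^-$ is not an end of $\ell$. So these coordinates are at least a positive constant times $|y|$. The same holds for $\ell'$, with the indices $3,5,7$. The two scales are comparable, since $w_3^a=e^{\vv(a^{-1}b)}w_3^b$. Thus in case (2), $w$ has $C_0$-shape $(a,b)$ for some constant $C_0$. Statement (3) holds too, after increasing $C_0$, because there are finitely many configurations up to translation.

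In case (1), say that $g'L$ lies in the direction of $x$. Then $w$ is close to the ray of the other end of $g'\ell'$, which lies on another axis. By positivity $w$ has $C_0$-shape $(b,b)$. The propagation rule now proves (1) for all flats, with $C_1\geq\max(C_0,C_*)$.

Next let $w_0$ be a middle vector, and let $Z\notin\gamma$ be adjacent to a visited piece. By translation we may assume that the passage is a reference strand $\ell$. No end of $\ell$ lies on the axis of $Z$. Put $a=\pi_Z(\ell)$, and let $R'$ be a large constant.

Suppose that $\ell$ and the marked axis of $a$ are not $R'$-central, so that $j\geq1$. The segment joining their base vertices meets the axis of $Z$ in length at most $R_j/2$. Hence it follows $\ell$ for a length greater than $R'$, towards an end lying on the axis of a flat $Z'\in\gamma$. It therefore follows that axis for a length at least $R'$ minus a constant. Let $u$ be a position in $Z'$ with side $L$, as close as possible to the projection of the base vertex of $a$. The marked axes of $a$ and $u$ are $R_j$-central. Moreover $|\vv(u^{-1}\pi_{Z'}(\ell))|$ tends to infinity with $R'$. We know the shape of $w$ in $Z'$, with constant $C_0$, and we fix $R'$ so that its gap with $(u,u)$ is at least $\Delta(C_0)$. By Lemmas \ref{flat} and \ref{transfer}, $w$ has $C_*$-shape $(a,a)$.

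If instead the pair is $R'$-central, we apply \eqref{pos} to the four test vectors of the marked axis. When $\eps$ is small compared with $\kappa(R')$, the coordinates $w_p^a$, $p\in P$, are at least a positive constant times $\|a^{-1}\||w|$. So $w$ has shape $(a,a)$, with a constant which we include in $C_1$.

In both cases (3) holds with this choice of $a$. The propagation rule gives (2) for all remaining flats.
\end{proof}

\subsection{Positivity after bending}

We make the last choices. Suppose that $j\geq1$ and that two passages through one piece are not $R''$-central. Then the segment joining their base vertices follows one of them towards one of its ends. It therefore follows the axis of some adjacent flat $Z$ for a length at least $R''$ minus a constant. The two positions $\pi_Z$ differ by a correspondingly large power of $c_i$. We fix $R''$ so large that this power $u$ satisfies
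\begin{equation}\label{far}
|\vv(u)|\geq\Delta(C_1)+2C_1.
\end{equation}
If $j=0$ we put $R''=0$. We then fix $\eps$ as in Lemma \ref{shapes}, with $2\eps+\eps^2<\kappa(R'')$. Finally we take $H$ large.

\begin{lemma}\label{sign}
Let $(w_0,w_0')$ be a non-exceptional pair of new $\delta'$-test vectors, with geodesics $\gamma,\gamma'$. Let $Y$ be the projection of $\gamma'$ on $\gamma$, and $Y'$ the projection of $\gamma$ on $\gamma'$.
\begin{enumerate}
\item Suppose that one of $w_0,w_0'$ is an end vector, or that $\gamma$ and $\gamma'$ share no proper passage. If $w$ imitates $w_0$ at all vertices of $\gamma$ within distance $2$ of $Y$, and $w'$ imitates $w_0'$ at all vertices of $\gamma'$ within distance $2$ of $Y'$, then $\langle w,w'\rangle>0$.
\item In all cases $\langle w_0,w_0'\rangle>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $w_0$ is an end vector. Its end $x$ is not an end of $\gamma'$. Let $Z$ be the first flat of $\gamma$ beyond $Y$ in the direction of $x$. By Lemma \ref{shapes}, the shapes of $w$ and $w'$ in $Z$ have different sides, and Lemma \ref{flat} concludes. We now assume that both vectors are middle vectors.

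Suppose that no piece is visited by both geodesics. Again it suffices to find a flat in which the sides are disjoint. If $\gamma$ and $\gamma'$ meet, their intersection is a single flat, and we take it. If they are disjoint and the bridge between them has a flat in its interior, we take this flat. Otherwise the bridge contains exactly one piece $X$. One of the geodesics, say $\gamma$, does not visit $X$. We take the extremity of the bridge on $\gamma$. It is a flat in which $X$ is the only side of $w'$ and is not a side of $w$.

Suppose finally that both geodesics visit a piece, with passages $g\ell$ and $g'\ell'$. These passages are distinct, since a common intermediate passage would give a common proper one. If they are $R''$-central, let $y,y'$ be test vectors of $\ell,\ell'$ approximating $g^{-1}w$ and $g'^{-1}w'$. By \eqref{pos},
\[
\langle w,w'\rangle\geq(\kappa(R'')-2\eps-\eps^2)\,\|g^{-1}g'\|\,|y|\,|y'|>0.
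\]
If they are not, \eqref{far} and Lemma \ref{shapes}(3) give a flat in which the gap between the two shapes is at least $\Delta(C_1)$. Lemma \ref{flat} concludes.

(2) Test vectors imitate themselves. So by (1) we may assume that $w_0,w_0'$ are middle vectors whose geodesics share a proper passage. As the pair is not exceptional, the two decorated lines are distinct. Let $v,v'\in E$ be the images of $w_0,w_0'$ under the maps $\chi$ at the passage given by Lemma \ref{separation}. By Lemma \ref{newreal} and the choice of $\delta_1$, we have $\langle v,v'\rangle\geq\mu|v||v'|$. By \eqref{chart} and (R2),
\[
\langle w_0,w_0'\rangle\geq(\mu-\beta-o(1))\,|v||v'|>0.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{main}]
By Lemma \ref{newreal}, it remains to prove \eqref{pos} for the new realization. The number $H$ is now fixed, and $\kappa(R)$ may depend on it. Fix $R$ and two new reference lines $\gamma,\gamma'$. Consider the $g\in L'$ such that $(\gamma,g\gamma')$ is $R$-central, and unit test vectors $w_0,w_0'$ such that $(w_0,gw_0')$ is not exceptional.

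Suppose that $\gamma$ and $g\gamma'$ share a proper passage. The segment joining the base vertices lies in $\gamma\cup g\gamma'$, so it has length at most $2R$, and it meets $\gamma\cap g\gamma'$. Hence there is a common passage within distance $2R+10$ of both base vertices. Since $L'$ acts freely on passages, only finitely many $g$ occur. For these, \eqref{pos} follows from Lemma \ref{sign}(2) and the compactness of the set of unit test vectors.

For the other $g$, the projections $Y$ and $Y'$ have diameter at most $10$, so they lie within distance $R+10$ of the respective base vertices. The hypothesis of Lemma \ref{sign}(1) thus involves a finite set of passages of $\gamma$ and the $g$-translate of a finite set of passages of $\gamma'$, and neither finite set depends on $g$. Test vectors satisfy this hypothesis with $\eps/2$. So there is $r>0$, independent of $g$, $w_0$ and $w_0'$, such that
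\[
\langle w_0+e,\ g(w_0'+e')\rangle>0\qquad\text{whenever }|e|,|e'|\leq r.
\]
Adding this inequality to the one for $(-e,-e')$ gives $\langle w_0,gw_0'\rangle>-\langle e,ge'\rangle$. Optimizing over $e$ and $e'$, we obtain $\langle w_0,gw_0'\rangle\geq r^2\|g\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{corB}}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{embedding}, it suffices to treat the top group $L_d$ of a tower. Apply Proposition \ref{main} to the empty system of level $d$. We get a positive realization $\rho:L_d\to\G(\OO)$. Pick $i\in I_d$, write $e_k=e_k^i$, and define, where the denominator does not vanish,
\[
\varphi(M)=\frac{\langle e_1,Me_1\rangle\,\langle e_7,Me_7\rangle}{\langle e_1,Me_7\rangle\,\langle e_7,Me_1\rangle},\qquad M\in\G(\R).
\]
This function is continuous near the identity and vanishes at the identity. It is invariant under left and right multiplication by $\rho(c_i)$.

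Let $g\in L_d\smallsetminus\langle c_i\rangle$. The axes $A_i$ and $gA_i$ are distinct, and they admit $R_d$-central markings. Hence \eqref{pos} gives $\varphi(\rho(g))\geq\kappa(R_d)^2$. On the other hand, the image of a non-trivial power of $c_i$ has an eigenvalue at least $\lambda_1>1$. So some neighbourhood of the identity contains no $\rho(g)$ with $g\neq1$. The representation $\rho$ is therefore faithful and has discrete image.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The group $\G(\OO)$ acts faithfully on $\OO^7\simeq\Z^{35}$ with determinant $1$, so the first statement follows from Theorem \ref{thmA}. Hyperbolic groups do not contain $\Z^2$. Finitely generated groups elementarily equivalent to a non-abelian free group are hyperbolic limit groups \cite{Sela6}.
\end{proof}

\end{document}
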